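# Approximating Optimal Codes for Classical-Quantum Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well an efficient algorithm can encode $k$ messages into one use of a given classical-quantum channel. For classical channels the best approximation ratio for the success probability is $1-1/e$. For quantum outputs, the known ratio tends to zero as the channel grows. We prove three results. First, every classical-quantum channel admits a deterministic polynomial-time $0.5978$-approximation. The guarantee is relative to the meta-converse, so it also bounds the benefit of entanglement and of non-signaling assistance by a universal constant. Second, for channels with pure outputs, a randomized algorithm achieves the ratio $64/(9\pi^2)-\varepsilon\approx0.7205$. Third, this constant is optimal: it equals the integrality gap of the meta-converse, and no efficient algorithm exceeds it unless $\mathsf{NP}\subseteq\mathsf{BPP}$.

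## 1 Introduction

Coding theorems describe what can be transmitted over many independent uses of a channel. They say less about a designer who holds the description of one channel and wants the most reliable code for $k$ messages. Barman and Fawzi [3] solved this problem for classical channels. A greedy algorithm attains a $1-1/e$ fraction of the optimal success probability, and doing better is $\mathsf{NP}$-hard. Their guarantee also holds against a linear relaxation, the *meta-converse*.

Much less is known when the outputs are quantum states. The receiver must choose a measurement, the best measurement depends on the whole codebook, and the objective is no longer submodular. The meta-converse becomes a semidefinite program. Fawzi, Seif and Szilágyi [11] rounded it at a logarithmic loss, and Oufkir and Berta [17] point to the distance between this result and the classical one. Two questions remain:

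- *Does classical-quantum channel coding admit a constant-factor approximation?*
- *Does the geometry of quantum states impose an approximation threshold of its own?*

We answer both in the affirmative. For the second we consider pure-state channels, whose classical analogues are deterministic channels and are trivial to code for. We determine their threshold exactly.

### 1.1 Our Contributions and Their Implications

The results involve the constants
$$
\alpha=\mathbb E_{P\sim\mathrm{Poi}(1)}\big[\sqrt P\big],\quad \alpha^2=0.59782\ldots,\qquad\qquad \beta=\frac{8}{3\pi},\quad\beta^2=0.72050\ldots
$$

**C1) A Constant Factor for Every Channel.** A deterministic polynomial-time algorithm achieves an $\alpha^2-\varepsilon$ fraction of the meta-converse (*Theorem 1*).

**C2) An Optimal Algorithm for Pure-State Channels.** When the outputs are pure, a randomized polynomial-time algorithm achieves a $\beta^2-\varepsilon$ fraction (*Theorem 2*).

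**C3) Matching Hardness and Integrality Gap.** For pure-state channels, no polynomial-time algorithm has ratio $\beta^2+\varepsilon$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$. Unconditionally, no rounding of the meta-converse has that ratio (*Theorem 3*).

Consequently, entanglement and non-signaling assistance multiply the optimal success probability by at most $1/\alpha^2<1.673$. For pure-state channels the factor is at most $9\pi^2/64<1.388$, and this is sharp for non-signaling assistance (*Corollary 1*).

We do not determine the exact threshold for mixed outputs. By C1) and [3], it lies between $0.5978$ and $1-1/e=0.6321\ldots$, unless $\mathsf P=\mathsf{NP}$.

### 1.2 Techniques

All three proofs replace the success probability by a trace norm, which we write as an integral of log-determinants.

For C1), we show that a random codeword increases this trace norm at least as much as one fixed "aggregate" block that arrives with a suitable probability. The number of such blocks is binomial, and this gives the Poisson constant $\alpha$.

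For C2), we sample codewords from a determinantal distribution, which discourages overlaps. We bound the expected *inverse* of a determinant by comparison with a Poisson sample, for which the corresponding expression equals one. The resulting scalar function is the Shannon transform of the Marchenko–Pastur law.

For C3), we attach a random orthonormal basis to each right vertex and label of a Label Cover instance. A satisfying assignment gives orthonormal codewords. If all assignments are poor, no codebook does noticeably better than $k$ independent random vectors in $\mathbb C^k$.

### 1.3 Related Work

**One-shot coding.** The quantum meta-converse is due to Matthews and Wehner [15]. Besides the logarithmic ratio, [11] gives an additive guarantee, which is useful when the number of messages is reduced. Cheng [6] proves a related achievability bound. Oufkir and Berta [17] round to *entanglement-assisted* codes, with ratio $1-1/e$ for measurement channels and a dimension-dependent ratio in general. Our codes are unassisted. The decoder in Lemma 1 is a directional iterate in the sense of Tyson [19].

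**Poisson and Marchenko–Pastur ratios.** Comparison with a Poisson variable gives sharp rounding bounds for scalar convex costs [14] and for concave coverage [4]. Lemma 2 is a matrix comparison of this kind. The constant $\beta^2$ appears in the Gaussian rounding of Bandeira, Kennedy and Singer [2] for the little Grothendieck problem. In our problem the vectors must be chosen from a given list, so Gaussian rounding is unavailable.

**Determinantal methods.** We combine volume sampling [8] with pivotal sampling [9], whose stability is due to Brändén and Jonasson [5]. The real-rootedness argument in Appendix A.1 follows Anari and Oveis Gharan [1]. Writing an inverse determinant as a Gaussian integral, normalized by a ratio of equal determinants, is familiar from the supersymmetric method [10]. Label Cover reductions with orthonormal vectors in the satisfiable case were used by Çivril and Magdon-Ismail [7] for volume maximization.

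### 1.4 Classical-Quantum Channels and Codes

**Notation.** We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace, Frobenius and operator norms, and $|\cdot|$ for the length of a vector. Horizontal concatenation is $[X,Y]$, and $X_{JK}$ is a submatrix. For a vector $m$, let $m^J=\prod_{j\in J}m_j$. Since $\int_0^\infty\log(1+a/s^2)\,ds=\pi\sqrt a$,
$$
\|X\|_1=\frac1\pi\int_0^\infty\log\det(I+s^{-2}X^*X)\,ds .\tag{1}
$$

**Channels and codes.** A channel $\mathcal N$ is a finite list of density matrices $(\rho_x)_{x\in\mathcal X}$ on $\mathbb C^d$. It is a *pure-state* channel if $\rho_x=\psi_x\psi_x^*$ for unit vectors $\psi_x$. A *code* consists of inputs $x_1,\dots,x_k$ and matrices $\Pi_i\succeq0$ with $\sum_i\Pi_i\preceq I$. Its success probability is $\frac1k\sum_i\operatorname{tr}\rho_{x_i}\Pi_i$, and $\mathrm{Succ}(\mathcal N,k)$ is the maximum over codes.

Polynomial time means polynomial in $|\mathcal X|$, $d$, $k$ and $1/\varepsilon$. We treat arithmetic and spectral decompositions as exact, and solve semidefinite programs to a prescribed accuracy.

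**The meta-converse.** Define
$$
\mathrm{MC}(\mathcal N,k)=\max\Big\{\frac1k\sum_x\operatorname{tr}\rho_x\Lambda_x\ :\ \sum_x\Lambda_x\preceq I,\quad 0\preceq\Lambda_x\preceq p_xI,\quad\sum_xp_x=k\Big\}.\tag{2}
$$
The unassisted, entanglement-assisted and non-signaling optima satisfy [15, 17]
$$
1/k\le\mathrm{Succ}\le\mathrm{Succ}^{\rm EA}\le\mathrm{Succ}^{\rm NS}\le\mathrm{MC},\qquad \mathrm{Succ}^{\rm NS}\ge(1-1/k)\,\mathrm{MC}.\tag{3}
$$

**The function $\Psi$.** For $a>0$, let
$$
\Psi(a)=\min_{\varphi>0}\ \big\{\log(1+a\varphi)-\log\varphi+\varphi-1\big\}.\tag{4}
$$
The minimizer is the root $f\in(0,1)$ of $af^2+f=1$. Thus $1+af=1/f$ and $\Psi(a)=f-1-2\log f$. When $a=s^{-2}$ we have $s=f/\sqrt{1-f}$, and integration by parts gives
$$
\frac1\pi\int_0^\infty\Psi(s^{-2})\,ds=\frac1\pi\int_0^1\frac{2-f}{\sqrt{1-f}}\,df=\beta.\tag{5}
$$

### 1.5 Roadmap

Section 2 treats arbitrary channels and Section 3 treats pure-state channels. Section 4 proves the matching limitations. The appendix contains a sampling lemma and handles approximate solutions of the semidefinite program.

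## 2 Efficiently Computable Codes for Arbitrary Channels

### 2.1 From Trace Norms to Decoders

The first ingredient removes the decoder from the problem.

**Lemma 1.** Let $x_1,\dots,x_k$ be inputs and let $R_1,\dots,R_k$ be matrices with $d$ rows. One can compute a decoder such that, for every $\lambda\ge0$,
$$
\sum_i\operatorname{tr}\rho_{x_i}\Pi_i\ \ge\ 2\lambda\,\big\|[\rho_{x_1}R_1,\dots,\rho_{x_k}R_k]\big\|_1-\lambda^2\sum_i\operatorname{tr}R_i^*\rho_{x_i}R_i .
$$

*Proof.* The polar decomposition gives a contraction $[K_1,\dots,K_k]$ for which $\sum_i\operatorname{tr}K_i^*\rho_{x_i}R_i$ equals the trace norm above. Set $\Pi_i=K_iK_i^*$, so that $\sum_i\Pi_i\preceq I$. Now expand $\sum_i\|\rho_{x_i}^{1/2}(K_i-\lambda R_i)\|_2^2\ge0$. ∎

### 2.2 A Constant-Factor Rounding

We allow the code and the relaxation to have different numbers of messages.

**Theorem 1.** Let $\mathcal N$ be a classical-quantum channel and let $k,\ell$ be positive integers. Put $\lambda=\frac\ell k\,\mathbb E\sqrt{\mathrm{Bin}(k,1/\ell)}$.

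- We have $\mathrm{Succ}(\mathcal N,k)\ge\lambda^2\,\mathrm{MC}(\mathcal N,\ell)$. In particular, $\mathrm{Succ}(\mathcal N,k)\ge\alpha^2\,\mathrm{MC}(\mathcal N,k)$.
- For every $\varepsilon>0$, a code with success probability at least $(\alpha^2-\varepsilon)\,\mathrm{MC}(\mathcal N,k)$ can be found in deterministic polynomial time.

*Proof.* Let $(\Lambda,p)$ be feasible for (2) with $\ell$ messages, and let $\nu$ be its value. Discard inputs with $p_x=0$, and put
$$
T_x=\Lambda_x/p_x,\qquad B_x=\rho_xT_x^{1/2},\qquad B=\sum_xp_xB_xT_x^{1/2}.
$$
Then $\|B\|_1\ge\operatorname{tr}B=\ell\nu$. For a partial codebook $x_1,\dots,x_j$, define
$$
\Phi_j=\mathbb E\,\big\|[B_{x_1},\dots,B_{x_j},\sqrt{N_{k-j}}\,B]\big\|_1,\qquad N_n\sim\mathrm{Bin}(n,1/\ell).
$$
In particular, $\Phi_0\ge\lambda k\nu$.

Suppose that $x_{j+1}=x$ is drawn with probability $p_x/\ell$. Lemma 2, stated after this proof, shows that every matrix $Y$ with $d$ rows satisfies
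$$
\mathbb E_x\|[Y,B_x]\|_1\ge(1-1/\ell)\,\|Y\|_1+(1/\ell)\,\|[Y,B]\|_1 .
$$
Apply this to $Y=[B_{x_1},\dots,B_{x_j},\sqrt{N_{k-j-1}}\,B]$. The trace norm of $X$ depends only on $XX^*$, so we may replace $[\sqrt n\,B,B]$ by $\sqrt{n+1}\,B$. Hence $\mathbb E_x\Phi_{j+1}\ge\Phi_j$. Also, $\mathbb E_x\operatorname{tr}\rho_xT_x=\nu$.

The algorithm chooses $x_{j+1}$ to maximize $2\Phi_{j+1}-\lambda\operatorname{tr}\rho_{x_{j+1}}T_{x_{j+1}}$. By averaging, the maximum is at least $2\Phi_j-\lambda\nu$. Summing over $j$ gives
$$
2\Phi_k-\lambda\sum_{i=1}^k\operatorname{tr}\rho_{x_i}T_{x_i}\ \ge\ 2\Phi_0-\lambda k\nu\ \ge\ \lambda k\nu .
$$
Lemma 1 with $R_i=T_{x_i}^{1/2}$ now gives success probability at least $\lambda^2\nu$.

A Bernoulli variable is dominated in the convex order by the Poisson variable with the same mean. This order is preserved by independent sums, so $\lambda\ge\alpha$ when $k=\ell$. Finally, each $\Phi_j$ is a weighted sum of at most $k+1$ trace norms. Starting from a near-optimal feasible solution of (2) therefore proves the second statement. ∎

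**Lemma 2.** Let $p_x\ge0$ and $0\preceq T_x\preceq I$ satisfy $\sum_xp_xT_x\preceq I$. Let $B_x$ be $d\times d$ matrices and put $B=\sum_xp_xB_xT_x^{1/2}$. Then every matrix $Y$ with $d$ rows satisfies
$$
\sum_xp_x\big(\|[Y,B_x]\|_1-\|Y\|_1\big)\ \ge\ \|[Y,B]\|_1-\|Y\|_1 .
$$

*Proof.* For $0\preceq\Pi\preceq I$, put $c(\Pi)=\|Y\|_1-\|(I-\Pi)^{1/2}Y\|_1$. A matrix $[U,W]$ is a contraction exactly when $W$ is a contraction and $U=(I-WW^*)^{1/2}U'$ for some contraction $U'$. By duality of the trace and operator norms,
$$
\|[Y,X]\|_1-\|Y\|_1=\max_{\|W\|\le1}\big\{\operatorname{Re}\operatorname{tr}W^*X-c(WW^*)\big\}.
$$
Let $W$ be optimal for $X=B$, and use $WT_x^{1/2}$ as a candidate for $X=B_x$. The linear terms, weighted by $p_x$, sum to $\operatorname{Re}\operatorname{tr}W^*B$. It remains to prove
$$
\sum_xp_x\,c(WT_xW^*)\le c(WW^*).\tag{6}
$$

Let $A_s=W^*Y(s^2I+Y^*Y)^{-1}Y^*W$, so that $0\preceq A_s\prec I$. For $0\preceq T\preceq I$, formula (1) gives
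$$
c(WTW^*)=-\frac1\pi\int_0^\infty\log\det(I-T^{1/2}A_sT^{1/2})\,ds=\frac1\pi\int_0^\infty\sum_{n\ge1}\frac{\operatorname{tr}\big[(T^{1/2}A_sT^{1/2})^n\big]}{n}\,ds .
$$
Jensen's inequality gives $(\xi^*A_s\xi)^n\le\xi^*A_s^n\xi$ whenever $|\xi|\le1$. Take $\xi=T^{1/2}u$ and sum over an orthonormal eigenbasis $\{u\}$ of $T^{1/2}A_sT^{1/2}$. This yields
$$
\operatorname{tr}\big[(T^{1/2}A_sT^{1/2})^n\big]\le\operatorname{tr}TA_s^n .
$$
Since $\sum_xp_x\operatorname{tr}T_xA_s^n\le\operatorname{tr}A_s^n$, inequality (6) follows term by term. ∎

## 3 Pure-State Channels

For pure outputs we can make the codewords repel one another. This improves the ratio beyond $1-1/e$.

**Theorem 2.** Let $\mathcal N$ be a pure-state channel and let $k\ge1$.

- We have $\mathrm{Succ}(\mathcal N,k)\ge\beta^2\,\mathrm{MC}(\mathcal N,k)$.
- For every $\varepsilon>0$, a randomized polynomial-time algorithm returns a code with expected success probability at least $(\beta^2-\varepsilon)\,\mathrm{MC}(\mathcal N,k)$.

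By padding with unused coordinates, we may assume $d\ge k$.

### 3.1 A Rank-One Relaxation

Consider the following primal and dual programs, both of which are strictly feasible:
$$
\begin{aligned}
&\max\Big\{\sum_x\operatorname{tr}\rho_x\Lambda_x:\ \Lambda_x\succeq0,\ \ \sum_x\Lambda_x\preceq I,\ \ \sum_x\operatorname{tr}\Lambda_x\le k\Big\}\\
=\ &\min\big\{\operatorname{tr}Z+k\delta:\ Z\succeq0,\ \ \delta\ge0,\ \ Z+\delta I\succeq\rho_x\text{ for all }x\big\}.
\end{aligned}\tag{7}
$$
Their value is at least $k\,\mathrm{MC}(\mathcal N,k)$. To see this, take a solution of (2) and replace $\Lambda_x$ by $\xi_x\xi_x^*$, where $\xi_x=\Lambda_x\psi_x/(\psi_x^*\Lambda_x\psi_x)^{1/2}$, or $\xi_x=0$ if the denominator vanishes. The objective is unchanged. Moreover $\xi_x\xi_x^*\preceq\Lambda_x\preceq p_xI$, so $|\xi_x|^2\le p_x$.

Given a primal solution, let $M=\sum_x\Lambda_x$. By adding a multiple of $I-M$ to one $\Lambda_x$, we may assume $\operatorname{tr}M=k$. Split each $\Lambda_x$ into rank-one terms. This gives nonzero vectors $w_1,\dots,w_n$, each labelled by an input $x(i)$, with
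$$
M=\sum_iw_iw_i^*\preceq I,\qquad\operatorname{tr}M=k.\tag{8}
$$
Write $W=[w_1,\dots,w_n]$, $p_i=|w_i|^2$ and $v_i=w_i/|w_i|$.

### 3.2 Determinantal Rounding

Restrict to the range of $M$, and choose an orthonormal basis in which $M=\operatorname{diag}(m)$. Order it so that $m_j=1$ exactly for $j\le q$. We sample in two stages.

1. Draw $J'$ from the remaining coordinates by Lemma 3 below, and set $J=\{1,\dots,q\}\cup J'$. Then $|J|=k$.
2. Draw a $k$-element set $C\subseteq\{1,\dots,n\}$ with probability $|\det W_{JC}|^2/m^J$.

The second stage is volume sampling from a matrix with orthonormal rows, namely the rows $j\in J$ of $W$ divided by $\sqrt{m_j}$. It takes polynomial time [8], and it includes $i$ with probability $\sum_{j\in J}|W_{ji}|^2/m_j$. Averaging over $J$ gives $\Pr(i\in C)=p_i$.

The first stage uses the following standard facts, proved in Appendix A.1.

**Lemma 3.** Let the numbers $m_j\in[0,1]$ have integer sum $r$. In polynomial time one can sample an $r$-element set $J'$ such that:

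(a) $\Pr(j\in J')=m_j$ for all $j$, and $\Pr(K\subseteq J')\le m^K$ for all $K$;

(b) for every Hermitian $H$, the polynomial $t\mapsto\mathbb E\det(tI+H_{J'J'})$ has only real roots.

### 3.3 An Optimal Approximation

**Proof idea.** By complementary slackness, a single matrix $Y$ satisfies $\rho_{x(i)}v_i=Yv_i$ for all $i$. By Lemma 1, it then suffices to bound the trace norm of $Y$ applied to the sampled vectors. This is the content of Lemma 4, which follows the proof.

*Proof of Theorem 2.* Suppose that (8) holds and that
$$
Y=Z+\delta I,\qquad Z\succeq0,\qquad\delta\ge0,\qquad Z(I-M)=0.\tag{9}
$$
Put
$$
V=\sum_iw_i^*\rho_{x(i)}w_i,\qquad\mathcal E=\sum_i|w_i|\,\big|(Y-\rho_{x(i)})w_i\big|.
$$
Then $\operatorname{tr}YM\ge V-\mathcal E$. Lemma 4, the triangle inequality and the identity $\Pr(i\in C)=p_i$ give
$$
\mathbb E\,\big\|[\rho_{x(i)}v_i]_{i\in C}\big\|_1\ge\beta\operatorname{tr}YM-\mathcal E\ge\beta V-2\mathcal E,\qquad\mathbb E\sum_{i\in C}v_i^*\rho_{x(i)}v_i=V .
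$$
Use the codewords $(x(i))_{i\in C}$, and apply Lemma 1 with $R_i=v_i$ and $\lambda=\beta$. We obtain
$$
k\cdot\mathbb E[\text{success probability}]\ \ge\ \beta^2V-4\mathcal E.\tag{10}
$$

For an optimal pair in (7), complementary slackness gives (9) and $\mathcal E=0$. Since $V\ge k\,\mathrm{MC}(\mathcal N,k)$, the first statement follows. Appendix A.2 turns a near-optimal pair into data satisfying (8) and (9), with arbitrarily small $\mathcal E$ and arbitrarily small loss in $V$. Then (10) gives the second statement. ∎

**Lemma 4.** If (8) and (9) hold, then $\mathbb E\,\|[Yv_i]_{i\in C}\|_1\ge\beta\operatorname{tr}YM$.

*Proof.* By continuity we may assume $\delta>0$. A unitary change of the first $q$ coordinates does not affect the law of $C$. We may therefore assume $Y=\operatorname{diag}(y)$, with $y_j=\delta$ for $j>q$. Note that $\operatorname{tr}YM=y_1+\dots+y_k$.

Fix $s>0$. Let $A=Y^2/s^2=\operatorname{diag}(a_j)$, write $a=\delta^2/s^2$ for the common value of $a_j$ when $j>q$, and put $S=\sum_{i\in C}v_iv_i^*$. We will show that
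$$
\mathbb E\,\frac1{\det(I+AS)}\le\exp\Big(-\sum_{j=1}^k\Psi(a_j)\Big).\tag{11}
$$
By Jensen's inequality, (11) implies $\mathbb E\log\det(I+AS)\ge\sum_{j\le k}\Psi(y_j^2/s^2)$. Integrating over $s$ with (1) and (5) then proves the lemma.

Let $h$ be a centered, circularly symmetric complex Gaussian vector with covariance $A$. For every $X\succeq0$, we have $\mathbb E_he^{-h^*Xh}=1/\det(I+AX)$. Define
$$
f_i=e^{-|v_i^*h|^2},\qquad G=\sum_ip_if_i\,v_iv_i^*,\qquad F=M^{-1/2}GM^{-1/2}\succ0,
$$
and let $g(X)=\mathbb E_J\det X_{JJ}$. The Cauchy–Binet formula gives
$$
\mathbb E\,\frac1{\det(I+AS)}=\mathbb E_h\,\mathbb E_C\prod_{i\in C}f_i=\mathbb E_h\,g(F).\tag{12}
$$
We bound the right-hand side in two parts.

▷ *First part: a pointwise bound.* We claim that
$$
g(F)\le\exp\Big(-\sum_{j\le k}\Psi(a_j)\Big)\det(I+AG)\,e^{\operatorname{tr}G-k}.\tag{13}
$$
Perform $q$ steps of Gaussian elimination on $F$. Let $\varphi_1,\dots,\varphi_q$ be the pivots, and let $\tilde F\succ0$ be the remaining Schur complement. By Lemma 3(b) and positivity of the coefficients, there are $\varphi_{q+1},\dots,\varphi_k>0$ with
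$$
\mathbb E\det(tI+\tilde F_{J'J'})=\prod_{j=q+1}^k(t+\varphi_j).
$$
Comparing coefficients, and using that elimination does not increase diagonal entries, we get
$$
g(F)=\prod_{j\le k}\varphi_j,\qquad\sum_{j\le k}\varphi_j=\sum_{j\le q}\varphi_j+\sum_{j>q}m_j\tilde F_{jj}\le\operatorname{tr}MF=\operatorname{tr}G.\tag{14}
$$

Schur complements of positive definite matrices are superadditive. Thus the first $q$ pivots of $A^{-1}+F$ are at least $a_j^{-1}+\varphi_j$, and its remaining Schur complement dominates $a^{-1}I+\tilde F$. It follows that
$$
g(A^{-1}+F)\ge\prod_{j\le k}(a_j^{-1}+\varphi_j).
$$
Every possible $J$ has $\det A_{JJ}=a_1\cdots a_k$. Multiplying by this number and using Lemma 3(a) gives
$$
\begin{aligned}
\prod_{j\le k}(1+a_j\varphi_j)&\le\mathbb E_J\det(I+A_{JJ}F_{JJ})=\sum_K\Pr(K\subseteq J)\det A_{KK}\det F_{KK}\\
&\le\sum_K\det A_{KK}\det G_{KK}=\det(I+AG).
\end{aligned}\tag{15}
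$$
By (4), $\varphi_j\le e^{-\Psi(a_j)}(1+a_j\varphi_j)\,e^{\varphi_j-1}$. Multiplying over $j\le k$ and inserting (14) and (15) proves (13).

▷ *Second part: a Poisson identity.* We claim that
$$
\mathbb E_h\big[\det(I+AG)\,e^{\operatorname{tr}G-k}\big]=1.\tag{16}
$$
Let $N_i\sim\mathrm{Poi}(p_i)$ be independent, and put $\hat S=\sum_iN_iv_iv_i^*$. Each summand has rank at most one, so $\det(I+A\hat S)$ is affine in each $N_i$. Moreover,
$$
\mathbb E f_i^{N_i}=e^{p_i(f_i-1)},\qquad\mathbb E\big[N_if_i^{N_i}\big]=p_if_i\,e^{p_i(f_i-1)}.
$$
Since $\prod_if_i^{N_i}=e^{-h^*\hat Sh}$ and $\sum_ip_i(f_i-1)=\operatorname{tr}G-k$, for each fixed $h$ we obtain
$$
\mathbb E_N\big[\det(I+A\hat S)\,e^{-h^*\hat Sh}\big]=\det(I+AG)\,e^{\operatorname{tr}G-k}.
$$
For each fixed $N$, the expression in brackets has mean one over $h$. This proves (16).

Together, (12), (13) and (16) give (11). ∎

## 4 Hardness of Approximation and Limitations of the Meta-Converse

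We now show that neither statement of Theorem 2 can be improved.

**Theorem 3.** Let $0<\varepsilon<1/10$.

- Given a pure-state channel $\mathcal N$ and an integer $k$, it is $\mathsf{NP}$-hard under randomized reductions to distinguish $\mathrm{Succ}(\mathcal N,k)\ge1-\varepsilon$ from $\mathrm{Succ}(\mathcal N,k)\le\beta^2+\varepsilon$.
- For arbitrarily large $k$, there are pure-state channels with $\mathrm{MC}(\mathcal N,k)=1$ and $\mathrm{Succ}(\mathcal N,k)\le\beta^2+\varepsilon$.

Combining Theorems 1–3 with (3) gives the following.

**Corollary 1.** Every classical-quantum channel satisfies $\mathrm{Succ}^{\rm EA}\le\mathrm{Succ}^{\rm NS}\le\alpha^{-2}\,\mathrm{Succ}$. Over pure-state channels and all $k$, the supremum of $\mathrm{Succ}^{\rm NS}/\mathrm{Succ}$ equals $9\pi^2/64$.

The proof of Theorem 3 uses two known results.

**Label Cover.** An instance consists of a simple biregular bipartite graph $(\mathcal U,\mathcal V,E)$, alphabets $\Sigma$ and $\Gamma$, and maps $\kappa_{uv}:\Sigma\to\Gamma$ for $uv\in E$. Its value is the largest fraction of edges with $\kappa_{uv}(\sigma_u)=b_v$, over all labelings $\sigma\in\Sigma^{\mathcal U}$ and $b\in\Gamma^{\mathcal V}$. For every $\gamma>0$, there are fixed alphabets for which it is $\mathsf{NP}$-hard to distinguish value $1$ from value at most $\gamma$ [12, 18].

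Let $\Delta$ and $D$ be the left and right degrees. Replicating all left vertices equally preserves the value and the alphabets. We may therefore take $D$ to exceed any prescribed constant.

**Concentration** [16, Theorem 5.17]. Let $\Xi$ be a real function of independent Haar-distributed $D\times D$ unitaries. Suppose it is $L$-Lipschitz for the $\ell_2$-sum of the Frobenius metrics. Then
$$
\Pr(\Xi\ge\mathbb E\,\Xi+t)\le e^{-(D-2)t^2/(24L^2)}.
$$

*Proof of Theorem 3.* We first choose a small $\theta>0$ depending on $\varepsilon$. We then fix alphabets for $\gamma=\theta^6$, and finally take $D$ large in terms of $\theta$ and the alphabets.

▷ *Construction.* Let $k=|E|=D|\mathcal V|$. The output space is $\bigoplus_{v\in\mathcal V}\mathbb C^D$, which has dimension $k$. For each $v\in\mathcal V$ and $b\in\Gamma$, independently draw a Haar-random orthonormal basis $(g_{u,v,b})_{u\sim v}$ of the summand $v$.

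For each $u\in\mathcal U$, list its neighbours as $v_1,\dots,v_\Delta$. The inputs are the triples $(u,c,\sigma)\in\mathcal U\times\{1,\dots,\Delta\}\times\Sigma$, with output vectors
$$
\psi_{u,c,\sigma}=\frac1{\sqrt\Delta}\sum_{j=1}^\Delta\omega^{jc}\,g_{u,\,v_j,\,\kappa_{uv_j}(\sigma)},
$$
where $\omega$ is a primitive $\Delta$-th root of unity. There are $k|\Sigma|$ inputs.

▷ *Completeness.* Let $(\sigma,b)$ satisfy all edges. The vectors $(g_{u,v,b_v})_{uv\in E}$ form an orthonormal basis. The $k$ vectors $\psi_{u,c,\sigma_u}$ arise from it by a Fourier transform at each $u$, so they are also orthonormal. Hence $\mathrm{Succ}=1$.

▷ *Soundness: passing to trace norms.* Assume now that the value is at most $\theta^6$. A *selection* is a list of inputs $x_i=(u_i,c_i,\sigma_i)$ and weights $t_i\in\theta\mathbb Z\cap[0,2]$, for $i=1,\dots,k$, with $\sum_it_i^2\le k$.

Consider a code with success probability $P\ge1/4$. Put $r_i=(\psi_{x_i}^*\Pi_i\psi_{x_i})^{1/2}$ and $\xi_i=\Pi_i\psi_{x_i}/r_i$, with $\xi_i=0$ if $r_i=0$. Since $\xi_i\xi_i^*\preceq\Pi_i$, the matrix $[\xi_i]_i$ is a contraction. Therefore
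$$
\|[r_i\psi_{x_i}]_i\|_1\ge\sum_ir_i\,\xi_i^*\psi_{x_i}=\sum_ir_i^2=kP.
$$
Rounding each $r_i/\sqrt P$ down to a multiple of $\theta$ gives a selection with
$$
\|[t_i\psi_{x_i}]_i\|_1\ge k(\sqrt P-\theta).\tag{17}
$$

We next bound the expectation of the left-hand side for a fixed selection. Write $[t_i\psi_{x_i}]_i=GX$, where $G$ has columns $g_{u,v,b}$ and $X$ is the deterministic matrix of coefficients. Let $w(u,v,b)$ be the squared length of row $(u,v,b)$ of $X$, so that
$$
w(u,v,b)=\frac1\Delta\sum_{i:\ u_i=u,\ \kappa_{uv}(\sigma_i)=b}t_i^2 .
$$
We call this the *mass* of the row. An omitted argument of $w$ is summed over. The total mass is at most $k$.

▷ *Soundness: removing popular labels.* Call $v$ *overloaded* if $w(v)>D/\theta$. If $v$ is not overloaded, call $(v,b)$ *popular* when $w(v,b)>\theta D$. Each such $v$ has at most $\theta^{-2}$ popular labels. Split $X=X_1+X_2+X_3+X_4$ according to four classes of rows $(u,v,b)$:

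1. $v$ is overloaded;
2. $(v,b)$ is popular and $w(u,v)>\theta^{-3}$;
3. $(v,b)$ is popular and $w(u,v)\le\theta^{-3}$;
4. all other rows.

Each column of $X$ has at most one nonzero entry for each $v$. Hence $\|GX_j\|_2=\|X_j\|_2\le\sqrt k$.

At most $\theta k/D$ vertices are overloaded, so $GX_1$ has rank at most $\theta k$. At most $\theta^3k$ edges have $w(u,v)>\theta^{-3}$, so class 2 has at most $\theta k$ rows.

For class 3, consider a random labeling. Vertex $u$ picks an index $i$ with $u_i=u$, with probability proportional to $t_i^2$, and takes the label $\sigma_i$. Vertex $v$ takes a uniformly random popular label. Vertices with no such choice are labelled arbitrarily. A row of class 3 with positive mass contributes at least
$$
\frac{w(u,v,b)}{w(u,v)}\cdot\theta^2\ \ge\ \theta^5\,w(u,v,b)
$$
to the expected number of satisfied edges. That number is at most $\theta^6k$, so $\|X_3\|_2^2\le\theta k$.

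The inequality $\|\cdot\|_1\le\sqrt{\operatorname{rank}}\,\|\cdot\|_2$ now gives
$$
\|GX\|_1\le\|GX_4\|_1+3\sqrt\theta\,k.\tag{18}
$$

▷ *Soundness: the remaining rows.* Let $H=X_4X_4^*$. Its rank and trace are at most $k$. Its diagonal entries belonging to any one pair $(v,b)$ sum to at most $\theta D$.

Fix $a>0$ and expand by Cauchy–Binet. The law of $G$ is unchanged when its columns are multiplied by arbitrary phases, so the cross terms have mean zero. Thus
$$
\mathbb E\det(I+aX_4^*G^*GX_4)=\sum_{|R|\le k}a^{|R|}\det H_{RR}\ \mathbb E\det(G_R^*G_R),\tag{19}
$$
where $R$ ranges over sets of triples $(u,v,b)$ and $G_R$ consists of the corresponding columns.

Let $n_{v,b}$ count the elements of $R$ at $(v,b)$, and put $n_v=\sum_bn_{v,b}$. Write $(D)_n=D(D-1)\cdots(D-n+1)$. Appending $n$ Haar-random orthonormal vectors to $l$ linearly independent vectors in $\mathbb C^D$ multiplies the Gram determinant by $\binom{D-l}{n}/\binom Dn$ in expectation. Consequently,
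$$
\mathbb E\det(G_R^*G_R)=\prod_v\frac{(D)_{n_v}}{\prod_b(D)_{n_{v,b}}},
$$
which is zero if some $n_v>D$.

Let $f\in(0,1)$ solve $af^2+f=1$. For $0\le n\le D$ we have
$$
e^{-n^2/D}\le\frac{(D)_n}{D^n}\le e\sqrt D\;e^{D(f-1)}f^{\,n-D}.
$$
The lower bound follows from $\int_0^z\log(1-y)\,dy\ge-z^2$ for $z\in[0,1]$. The upper bound follows from $D!\le e\sqrt D\,(D/e)^D$ and $(fD)^{D-n}/(D-n)!\le e^{fD}$. So (19) is at most
$$
(e\sqrt D)^{k/D}\Big(\frac{e^{f-1}}f\Big)^k\sum_{|R|\le k}(af)^{|R|}\det H_{RR}\,\exp\Big(\sum_{v,b}\frac{n_{v,b}^2}D\Big).\tag{20}
$$

Given $R$, let $\mathcal S=\{(v,b):n_{v,b}>\sqrt\theta D\}$. Let $R_1$ be the part of $R$ belonging to $\mathcal S$, and let $R_0=R\setminus R_1$. Then
$$
\sum_{v,b}\frac{n_{v,b}^2}D\le\sqrt\theta\,k+|R_1|,\qquad\det H_{RR}\le\det H_{R_0R_0}\prod_{r\in R_1}H_{rr},
$$
where the second bound is the Hadamard–Fischer inequality. We sum separately over $\mathcal S$, $R_1$ and $R_0$.

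- There are at most $2^{|\Gamma|k/D}$ choices of $\mathcal S$.
- Since $|\mathcal S|\le k/(\sqrt\theta D)$, the diagonal entries of $H$ belonging to $\mathcal S$ sum to at most $\sqrt\theta\,k$. The sum over $R_1$ is thus at most $\prod_r(1+e\,af\,H_{rr})\le e^{3a\sqrt\theta k}$, with $r$ ranging over the rows belonging to $\mathcal S$.
- The sum over $R_0$ is at most $\det(I+afH)\le(1+af)^k=f^{-k}$.

Take $D$ so large that $(2^{|\Gamma|}e\sqrt D)^{1/D}\le e^{\sqrt\theta}$. Since $\Psi(a)=f-1-2\log f$, Jensen's inequality and (20) give
$$
\frac1k\,\mathbb E\log\det(I+aX_4^*G^*GX_4)\le\Psi(a)+(2+3a)\sqrt\theta .
$$
The left-hand side is also at most $\log(1+a)$, because $\|GX_4\|_2^2\le k$. In (1), use the first bound for $s\in[\theta^{1/4},\theta^{-1/4}]$ and the second elsewhere. Together with (5) and (18), this yields
$$
\mathbb E\|GX\|_1\le(\beta+\zeta(\theta))\,k,
$$
where $\zeta(\theta)$ depends only on $\theta$ and tends to $0$ as $\theta\to0$.

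▷ *Soundness: all selections at once.* As a function of the random bases, $\|GX\|_1$ is $\sqrt k$-Lipschitz. It therefore exceeds its mean by $\theta k$ with probability at most $e^{-(D-2)\theta^2k/24}$.

Up to order, a selection is a multiset of size $k$ from a set of size at most $\chi k$, where $\chi=|\Sigma|(2/\theta+1)$. There are at most $2^{(\chi+1)k}$ such multisets, and $\chi$ does not depend on $D$. For large $D$, with probability at least $1-2^{-k}$, every selection satisfies
$$
\|GX\|_1\le(\beta+\zeta(\theta)+\theta)\,k .
$$
By (17), we then have $\mathrm{Succ}\le(\beta+\zeta(\theta)+2\theta)^2$. This is at most $\beta^2+\varepsilon/2$ for small $\theta$.

Generating and writing the vectors to $O(\log(k/\varepsilon))$ bits changes every success probability by at most $\varepsilon/2$. This proves the first statement.

▷ *The integrality gap.* Take the complete bipartite graph with $n$ vertices on each side, alphabets $\Sigma=\Gamma$ of size $Q\ge2\theta^{-6}$, and independent uniformly random permutations $\kappa_{uv}$. By Hoeffding's inequality, the value exceeds $\theta^6$ with probability at most $Q^{2n}e^{-\theta^{12}n^2/2}$. For large $n$, some such instance therefore has value at most $\theta^6$.

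Replicate its left vertices and apply the construction. By the soundness analysis, some choice of bases gives $\mathrm{Succ}\le\beta^2+\varepsilon$. On the other hand, the constraints are bijections, so
$$
\sum_{u,c,\sigma}\psi_{u,c,\sigma}\psi_{u,c,\sigma}^*=\sum_{u,v,b}g_{u,v,b}\,g_{u,v,b}^*=Q\,I .
$$
Thus $\Lambda_x=\rho_x/Q$ and $p_x=1/Q$ are feasible for (2), with value $1$. ∎

## References

[1] N. Anari and S. Oveis Gharan. The Kadison–Singer problem for strongly Rayleigh measures and applications to asymmetric TSP. arXiv:1412.1143, 2014.

[2] A. S. Bandeira, C. Kennedy and A. Singer. Approximating the little Grothendieck problem over the orthogonal and unitary groups. *Mathematical Programming* 160, 2016.

[3] S. Barman and O. Fawzi. Algorithmic aspects of optimal channel coding. *IEEE Transactions on Information Theory* 64, 2018.

[4] S. Barman, O. Fawzi and P. Fermé. Tight approximation guarantees for concave coverage problems. *STACS*, 2021.

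[5] P. Brändén and J. Jonasson. Negative dependence in sampling. *Scandinavian Journal of Statistics* 39, 2012.

[6] H.-C. Cheng. Simple and tighter derivation of achievability for classical communication over quantum channels. *PRX Quantum* 4, 2023.

[7] A. Çivril and M. Magdon-Ismail. Exponential inapproximability of selecting a maximum volume sub-matrix. *Algorithmica* 65, 2013.

[8] A. Deshpande and L. Rademacher. Efficient volume sampling for row/column subset selection. *FOCS*, 2010.

[9] J.-C. Deville and Y. Tillé. Unequal probability sampling without replacement through a splitting method. *Biometrika* 85, 1998.

[10] K. Efetov. *Supersymmetry in Disorder and Chaos*. Cambridge University Press, 1997.

[11] O. Fawzi, J. Seif and D. Szilágyi. Approximation algorithms for classical-quantum channel coding. *ISIT*, pages 2569–2573, 2019.

[12] U. Feige. A threshold of ln n for approximating set cover. *Journal of the ACM* 45, 1998.

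[13] E. H. Lieb and A. D. Sokal. A general Lee–Yang theorem for one-component and multicomponent ferromagnets. *Communications in Mathematical Physics* 80, 1981.

[14] K. Makarychev and M. Sviridenko. Solving optimization problems with diseconomies of scale via decoupling. *Journal of the ACM* 65, 2018.

[15] W. Matthews and S. Wehner. Finite blocklength converse bounds for quantum channels. *IEEE Transactions on Information Theory* 60, 2014.

[16] E. Meckes. *The Random Matrix Theory of the Classical Compact Groups*. Cambridge University Press, 2019.

[17] A. Oufkir and M. Berta. Quantum channel coding: Approximation algorithms and strong converse exponents. *Quantum* 9, 1877, 2025.

[18] R. Raz. A parallel repetition theorem. *SIAM Journal on Computing* 27, 1998.

[19] J. Tyson. Two-sided bounds on minimum-error quantum measurement, on the reversibility of quantum dynamics, and on maximum overlap using directional iterates. *Journal of Mathematical Physics* 51, 2010.

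## A Appendix

### A.1 Proof of Lemma 3

A polynomial is *stable* if it does not vanish when all its variables lie in the open upper half-plane. We use two facts. If $P$ and $Q$ are stable, then $P(-\partial)Q$ is stable or zero [13]. By Hurwitz's theorem, setting a variable of a stable polynomial to $0$ leaves it stable or zero.

We construct $J'$ by induction on the number of coordinates. Along with (a), we prove that $P(z)=\mathbb E\,z^{J'}$ is stable. If all $m_j$ are integers, there is nothing to do. Otherwise two of them, say $m_1$ and $m_2$, are fractional. Put $\mu=m_1+m_2$, and merge these two coordinates into a new coordinate $0$. Sample recursively, and let $P_0$ be the generating polynomial of that sample.

- If $\mu\le1$, set $m_0=\mu$ and $\tau=m_1/\mu$. When $0$ is sampled, replace it by $1$ with probability $\tau$ and by $2$ otherwise.
- If $\mu>1$, set $m_0=\mu-1$ and $\tau=(1-m_2)/(2-\mu)$. When $0$ is sampled, replace it by both $1$ and $2$. When it is not, add $1$ with probability $\tau$ and $2$ otherwise.

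The size and the marginals are correct in both cases. For the inequality in (a), let $K$ avoid $\{1,2\}$. The bound for $K$ itself is inherited. By induction, $K\cup\{1\}$ is included with probability at most $\tau m_0\,m^K$ in the first case, and at most $(\tau+(1-\tau)m_0)\,m^K$ in the second. Both bounds equal $m_1m^K$, and $K\cup\{2\}$ is symmetric. The set $K\cup\{1,2\}$ is included with probability at most $\max(\mu-1,0)\,m^K\le m_1m_2\,m^K$.

Let $l=\tau z_1+(1-\tau)z_2$. Then $P=P_0(l,z_3,\dots)$ in the first case, and $P=l\,P_0(z_1z_2/l,z_3,\dots)$ in the second. Both $l$ and $z_1z_2/l$ lie in the upper half-plane whenever $z_1$ and $z_2$ do. Hence $P$ is stable.

Since $P$ is homogeneous, the generating polynomial of the complement of $J'$ is
$$
\bar P(z)=\pm\Big(\prod_jz_j\Big)P(-1/z_1,-1/z_2,\dots),
$$
which is also stable. So is $Q(t,z)=\det(tI+H+\operatorname{diag}z)$. Finally,
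$$
\bar P(-\partial_z)\,Q\,\big|_{z=0}=\pm\,\mathbb E\det(tI+H_{J'J'}).
$$
This is a nonzero stable polynomial in $t$ with real coefficients, so its roots are real. ∎

### A.2 Additional Material for Section 3

Take a feasible pair for (7) with duality gap at most $\eta<d^{-2}$, normalized so that (8) holds. With $Y=Z+\delta I$, the gap equals
$$
\sum_iw_i^*(Y-\rho_{x(i)})w_i+\operatorname{tr}Z(I-M),
$$
and both terms are nonnegative. The primal value is at most $k$, so $\|Y\|\le k+1$. Since $0\preceq Y-\rho_x\preceq(k+1)I$, the Cauchy–Schwarz inequality gives $\mathcal E\le\sqrt{k(k+1)\eta}$.

It remains to enforce $Z(I-M)=0$. Let $P$ project onto the eigenvectors of $M$ with eigenvalue at least $1-\sqrt\eta$. Then $\operatorname{tr}Z(I-P)\le\sqrt\eta$, so $Z'=PZP$ satisfies
$$
\|Z-Z'\|\le2\|(I-P)Z\|\le2\sqrt{k+1}\;\eta^{1/4}.
$$

Because $d\sqrt\eta<1$, the rank of $P$ is at most $k$. Raise the corresponding eigenvalues of $M$ to $1$, and multiply the others by a common factor in $[0,1]$ so that the sum remains $k$. Call the new eigenvalues $m_j'$. Then $\sum_j|m_j'-m_j|\le2d\sqrt\eta$.

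Let $W'$ be obtained by multiplying row $j$ of $W$ by $\sqrt{m_j'/m_j}$. Then
$$
\|W'-W\|_2^2=\sum_j\big(\sqrt{m_j'}-\sqrt{m_j}\big)^2\le2d\sqrt\eta .
$$
After zero columns are deleted, $(W',Z',\delta)$ satisfies (8) and (9). By the last two displays, $V$ and $\mathcal E$ change by at most $\mathrm{poly}(d)\,\eta^{1/4}$. Since $k\,\mathrm{MC}(\mathcal N,k)\ge1$, it suffices to solve (7) to accuracy $\eta=\varepsilon^4/\mathrm{poly}(d)$, which takes polynomial time. ∎
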